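# The primitive ontology of quantum physics: the exact trade-off between delocation and action at a distance

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bohmian mechanics has been ranked above the GRW theories on the ground that it alone avoids both the delocation of matter and action at a distance. This paper turns these two charges into numerical criteria that apply to any primitive ontology. It then determines exactly which values are compatible with the quantum predictions for Einstein's boxes. With $n$ laboratories, ceilings $D_j$ on delocation and $A_j$ on action at a distance can be respected if and only if $A_i\ge\sum_{k\ne i}\max(0,1-A_k-D_k)$ for every $i$. For ceilings that hold in arbitrarily many laboratories, this reduces to $A+D\ge1$. Moreover, if the location of matter always predicts the outcomes with some fixed advantage over chance, as much action at a distance is needed as if nothing were ever delocated. Bohmian mechanics lies at one end of the resulting boundary. The flash theory and the relativistic matter density theory lie at the other, while the original matter density theory incurs both costs.

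## 1. The primitive ontology theories and Einstein's boxes

Take it as given that quantum physics is about matter arranged in space-time, and that measurement records consist in such arrangements. A theory that says what this matter is and supplies a law for it is a primitive ontology theory (Allori et al. 2008). The familiar examples are Bohmian mechanics (BM), with particles, and the two versions of the Ghirardi-Rimini-Weber collapse theory, with a matter density (GRWm) and with flashes (GRWf).

Esfeld (2014, section 5) compares them by means of Einstein's particle, whose wave-function is divided between two distant boxes. In BM, the particle is found where it already was. In GRWm, half of its matter is *delocated*: it leaves one box and turns up in the other without travelling. In GRWf, both boxes are empty, and Esfeld takes the opening of one box to produce a flash in the other by *action at a distance*. He suggests that collapse theories cannot escape both defects, whereas a theory that keeps the Schrödinger equation can, and he concludes in favour of BM (see also Bricmont 2023). Others defend the relativistic credentials of collapse theories (Myrvold 2021, Muciño et al. 2026). A comparison of three examples, however, cannot tell us which defects are avoidable, or at what cost.

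Three groups of results bear on that question. The first shows that some cost is unavoidable. Berndl et al. (1996) prove that trajectories cannot be in quantum equilibrium in every frame. Aaronson (2005) proves that hidden variables which never jump between uncoupled states must be sensitive to the order of separated operations. The theorem of Bong et al. (2020) on Wigner's friend yields a similar conclusion, if the content of a box takes the place of the friend's record. Utreras-Alarcón, Cavalcanti and Wiseman (2024) extend it to a sequence of decisions to stop or to continue, a protocol that I borrow.

The second group treats the case in which distant choices have no influence at all. Hidden variables then carry no information about outcomes on maximally entangled states (Barrett, Kent and Pironio 2006, Colbeck and Renner 2008). Aolita et al. (2012) extend this to GHZ states, and Moreno et al. (2022) to Wigner's friend. These works use the chained Bell inequalities (Pearle 1970, Braunstein and Caves 1990), as does Lemma 1 below.

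The third group allows some influence. Hall (2010) relates signalling at the hidden level to indeterminism. Vieira, Ramanathan and Cabello (2024) exclude all models with factorizing outcomes whose parameter dependence stays uniformly below the maximum (see also Sengupta and Wooltorton 2026). These bounds concern the worst value of a hidden variable, however rarely that value occurs.

What follows is, to my knowledge, the first determination of the whole trade-off. It covers any number of laboratories and any amount of delocation. It bounds the probability with which influence shows up in the matter itself, and it assumes neither determinism nor factorization. Sections 2 and 3 define the two costs, section 4 states and proves the theorems, and section 5 applies them.

## 2. Criterion I: Absence of delocation

A *box experiment* involves $n\ge2$ laboratories that remain spacelike separated throughout. Each holds finitely many distinguishable particles, and each particle has two boxes, labelled $+$ and $-$. The particles start in an arbitrary joint pure state $\psi$.

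There are $m$ stages. Before each stage, a prescribed unitary acts on the particles of each laboratory. Write $V_{j,t}$ for the product of those applied in laboratory $j$ up to stage $t$. The boxes are then sealed and placed on a sphere around the experimenter, with the two boxes of each particle at opposite points. At an event $e_{j,t}$, she decides either to open all her boxes, which ends her part, or to continue.

A *run* is a list $s=(s_1,\dots,s_n)$ of the stages at which the boxes are opened, with $s_j=\infty$ if laboratory $j$ never opens them. If it does, it finds each particle $p$ in a box $o_j(p)=\pm1$.

Let $\mu_\pm$ be the amounts of matter in the two boxes of $p$ at the time of $e_{j,t}$ in the laboratory frame. Define their *content* as

$$c_{j,t}(p)=\frac{\mu_+-\mu_-}{\mu_++\mu_-}\in[-1,1],$$

with the value 0 if both are empty. The contents at all stages reached, together with the outcomes, form a *history*. A *model* assigns to each run $s$ a probability distribution $P_s$ over histories. Every primitive ontology theory with unique outcomes provides a model, whatever its dynamics.[^1]

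For a laboratory that opens its boxes, let $\kappa_j$ be the average over its particles of $c_{j,s_j}(p)\,o_j(p)$. Then $(1-\kappa_j)/2$ is the average share of matter that lay in the wrong box. If this matter is to end up where the particle is found, it must cross a diameter of the sphere while the order to open crosses only a radius. On a large sphere, it cannot do so at or below the speed of light. Accordingly, the *delocation* in laboratory $j$ is

$$\delta_j=\max_{s:\,s_j<\infty}\mathrm E_s[1-\kappa_j].$$

In sum, $\delta_j=0$ means that particles are found where their matter was. The value 1 is the one that GRWm gives in Einstein's experiment, where half of the matter changes boxes. Empty boxes also yield 1, so that the criterion registers Esfeld's complaint that GRWf leaves nothing for a detector to find.

[^1]: The proofs use only that $c_{j,t}(p)$ lies in $[-1,1]$ and is fixed by the local beables in the boxes. Any other way of reading a prediction off these beables is subject to the same bounds.

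## 3. Criterion II: Absence of action at a distance

Call the *exterior* of $e_{j,t}$ the following part of a history: the contents in laboratory $j$ up to and including stage $t$, and all contents and outcomes in the other laboratories. All of this lies outside the future light-cone of $e_{j,t}$.

Consider two runs $s,s'$ that agree in the other laboratories and have $s_j=t<s'_j$. The instructions for these runs differ only in the future light-cone of $e_{j,t}$. The *action at a distance* of laboratory $j$ is

$$\alpha_j=\max\,|P_s(B)-P_{s'}(B)|,$$

where the maximum is over all such pairs of runs and all events $B$ determined by the exterior of $e_{j,t}$.

The condition $\alpha_j=0$ is the Local Agency of Bong et al. (2020), applied to matter. It permits violations of Bell inequalities, so it is weaker than Bell's locality. At the other extreme, $\alpha_j=1$ says that someone who knew the exterior could tell with certainty which decision was taken. This allows no signalling, because the contents of unopened boxes are not observed.

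The definition compares no outcomes of unperformed measurements and no individual histories across runs. Nor does it register minute changes of trajectories within a box. It does register any dependence of earlier contents on a decision, so retrocausal theories are covered as well.

In sum, $\alpha_j$ measures how much difference a decision makes to the distribution of matter outside its future light-cone.

## 4. Criterion III: Empirical adequacy

A model is *adequate* if the outcomes in every run have the quantum distribution. Write $z_+=\max(0,z)$.

**Theorem 1.** *Let $A_1,\dots,A_n,D_1,\dots,D_n\in[0,1]$. The following are equivalent.*

*(a) Every box experiment with $n$ laboratories has an adequate model with $\alpha_j\le A_j$ and $\delta_j\le D_j$ for all $j$.*

*(b) For every $i$,*

$$A_i\ \ge\ \sum_{k\ne i}(1-A_k-D_k)_+ .\tag{1}$$

Necessity follows from a stronger statement about one family of experiments $G(n,r)$, where $r\ge2$ is a power of 2. Each consists of copies of an $n$-particle GHZ state and uses only operations on single particles. Call a model of it *$\eta$-adequate* if, whenever all laboratories open, the $n$ outcomes of each copy have a distribution within total variation distance $\eta$ of the quantum one. Let $\rho_k(\gamma)$ be the probability that $\kappa_k\ge\gamma$, averaged over the $m^n$ runs in which all laboratories open.

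**Theorem 2.** *In every $\eta$-adequate model of $G(n,r)$, for every $\gamma\in(0,1]$, every laboratory $i$ and every set $S$ of other laboratories,*

$$\alpha_i+\sum_{k\in S}\alpha_k\ \ge\ \sum_{k\in S}\rho_k(\gamma)-\varepsilon,\qquad \varepsilon=\frac{40n^2}{\gamma^2r}+\frac{8nr\eta}{\gamma}.\tag{2}$$

One cannot obtain this by repeating a known bound on each copy. A model may correlate the copies and conceal a small influence behind large fluctuations from one trial to the next. The proof therefore works within a single history. It shows that a history with $\kappa_k\ge\gamma$ betrays either the stage at which laboratory $k$ opened, or the stage at which each of the others did.

### The experiment

Put $m=r^5$. Identify the stages with the elements of the field $\mathbb F$ of order $m$, and fix a map $g:\mathbb F\to\{0,\dots,r-1\}$ that takes each value equally often. A *label* is a list $p=(p_1,\dots,p_n)$ of polynomials over $\mathbb F$ of degree at most 2. Define

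$$\theta_{j,t}(p)=g(p_j(t)).$$

Regard the $m^{3n}$ labels as equally weighted. Then each $\theta_{j,t}$ is uniformly distributed. Any three of these variables from one laboratory are independent, by interpolation, and the families belonging to different laboratories are independent.

For each label, prepare one particle in each laboratory, in the joint state $(|{+}\cdots{+}\rangle+|{-}\cdots{-}\rangle)/\sqrt2$. On particle $p$, let $V_{j,t}$ send $(|{+}\rangle\pm e^{i\pi\theta_{j,t}(p)/r}|{-}\rangle)/\sqrt2$ to $|\pm\rangle$. Quantum mechanics then gives

$$\mathrm E_s\Big[\prod_j o_j(p)\Big]=\cos\Big(\frac\pi r\sum_j\theta_{j,s_j}(p)\Big).$$

Fix a run in which all laboratories open, and adopt the viewpoint of laboratory $k$. Write $\tau=s_k$, $x_t=\theta_{k,t}$, $x=x_\tau$, $c_t=c_{k,t}$ and $a=o_k$. Define $y\in\{0,\dots,r-1\}$, an integer $\nu$ and a sign $b$ by

$$-\sum_{l\ne k}\theta_{l,s_l}=y+r\nu,\qquad b=(-1)^\nu\prod_{l\ne k}o_l .$$

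All of these except $\tau$ are functions of the label. The variable $y$ is uniform and independent of the family $(x_t)$. For each label, the quantum expectation of $ab$ is $\cos(\pi(x-y)/r)$.

Call a pair of values of $(x,y)$ a *link* if $x-y\equiv0$ or $1$ modulo $r$. The $2r$ links form one cycle through the values of $x$ and those of $y$. Give the link $(0,r-1)$ the sign $\sigma=-1$, and all other links the sign $\sigma=+1$. For each link, take the fraction of its labels on which $a\ne\sigma b$, and let $Z_k$ be the sum of these fractions.

The quantum probability of $a\ne\sigma b$ is 0 on $r$ links and $\sin^2(\pi/2r)$ on the others. Hence $\mathrm E_s[Z_k]\le\pi^2/(4r)+2r\eta$, and Markov's inequality gives

$$P_s(Z_k>\gamma/4)\le\frac{10}{\gamma r}+\frac{8r\eta}{\gamma}.\tag{3}$$

### Two lemmas about a single history

Angle brackets denote averages or conditional averages *over labels*, in a fixed history, and $\|f\|^2=\langle f^2\rangle$. For $t\le\tau$, put

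$$H_t=\langle c_tb\mid x_t=y\rangle,\qquad J_t=\big\|\langle c_ta\mid x_t,x,y\rangle-\langle c_ta\mid x_t,x\rangle\big\|^2,$$

and for $t<\tau$, put

$$I_t=\big\|\langle c_tb\mid x_t,x,y\rangle-\langle c_tb\mid x_t,y\rangle\big\|^2 .$$

Thus $H_t$ measures how well the contents at stage $t$ anticipate the distant outcomes. $I_t$ measures a dependence on the local choice of stage, and $J_t$ a dependence on the distant choices.

**Lemma 1.** *In every history,*

$$H_\tau\ge\kappa_k-Z_k-\sqrt{rJ_\tau},\tag{4}$$

$$H_t\le Z_k+\sqrt{r^3(I_t+J_t)}\qquad(t<\tau).\tag{5}$$

*Proof.* The diagonal $x=y$ has weight $1/r$, and $x$ is uniform on it. The average of $\langle c_\tau a\mid x\rangle$ over the diagonal is therefore $\kappa_k$. By the Cauchy-Schwarz inequality, replacing this function by $\langle c_\tau a\mid x,y\rangle$ changes the average by at most $\sqrt{rJ_\tau}$. Replacing $a$ by $b$ then changes it by at most $2Z_k/r\le Z_k$. This proves (4).

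For $t<\tau$, the variables $x_t,x,y$ are independent and uniform. Fix a value $v$ of $x_t$ and put

$$F_v(\xi)=\langle c_ta\mid x_t=v,\ x=\xi\rangle,\qquad G_v(\zeta)=\langle c_tb\mid x_t=v,\ y=\zeta\rangle .$$

The signs of the links multiply to $-1$. Going once round the cycle thus leads from $G_v(v)$ to $-G_v(v)$, and the triangle inequality gives

$$2|G_v(v)|\le\sum_{\text{links }(\xi,\zeta)}|F_v(\xi)-\sigma G_v(\zeta)|.$$

Let $\Delta_I$ and $\Delta_J$ be the differences whose squared norms are $I_t$ and $J_t$. Each summand is at most $2z+|\Delta_I|+|\Delta_J|$, evaluated at $(x_t,x,y)=(v,\xi,\zeta)$. Here $z$ is the fraction of the labels with these values on which $a\ne\sigma b$.

Now average over $v$. The left side becomes at least $2H_t$, and the terms $2z$ add up to $2Z_k$. The links are $2r$ of the $r^2$ pairs of values, so by the Cauchy-Schwarz inequality the remaining terms add up to at most

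$$\sqrt{2r^3}\,\big(\sqrt{I_t}+\sqrt{J_t}\big)\le2\sqrt{r^3(I_t+J_t)}.$$

This proves (5). ∎

**Lemma 2.** *Let $f,W,U_1,U_2,\dots$ be functions of the label. If $|f|\le1$ and the $U_l$ are pairwise independent given $W$, then*

$$\sum_l\big\|\langle f\mid W,U_l\rangle-\langle f\mid W\rangle\big\|^2\le1.$$

*Proof.* The $l$-th difference is the orthogonal projection of $f$ onto the functions of $(W,U_l)$ that have mean zero given $W$. These subspaces are mutually orthogonal, so this is Bessel's inequality. ∎

### Proof of Theorem 2

Put $h=r^4$ and $M=\gamma^2r/32$. A superscript will indicate the laboratory from whose viewpoint a quantity is computed. Call stage $t$ of laboratory $k$ a *hit* if $H^k_t\ge\gamma/2$. Let $B_j$ be the event that at least one of the following holds:

(i) stage $s_j$ of laboratory $j$ is a hit, and fewer than $h$ of its earlier stages are;

(ii) $\sum_{t<s_j}I^j_t\ge M$;

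(iii) $J^k_{s_k}\ge\gamma^2/(16r)$ for some $k\ne j$;

(iv) $\sum_{t<s_k}J^k_t\ge M$ for some $k\ne j$.

Clauses (i) and (ii) use only the contents of laboratory $j$ up to stage $s_j$ and the outcomes elsewhere. Clauses (iii) and (iv) use only contents and outcomes elsewhere. Hence $B_j$ is determined by the exterior of $e_{j,s_j}$.

*Step 1: $B_j$ is rare if laboratory $j$ does not open.* Let $s^j$ be the run obtained from $s$ by replacing $s_j$ with $\infty$. The event $B_j$ still makes sense in this run, with $s_j$ as a mere parameter in its definition, and

$$P_s(B_j)\le P_{s^j}(B_j)+\alpha_j .$$

The distribution $P_{s^j}$ does not depend on that parameter. Fix the other entries of $s$ and any history of $s^j$, and count the values of $s_j$ for which each clause holds.

Whether a stage of laboratory $j$ is a hit does not depend on $s_j$. Clause (i) thus holds only for the first $h$ hits.

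For (ii), take the viewpoint of $j$ and fix $t$. Apply Lemma 2 with $f=c_tb$, $W=(x_t,y)$ and the variables $x_u$, $u>t$. It shows that the sum of $I^j_t$ over all $s_j>t$ is at most 1. Summing also over $t$ gives at most $m$, so (ii) holds for at most $m/M$ values.

For (iii) and (iv), take the viewpoint of some $k\ne j$ and fix $t\le s_k$. Neither $f=c_ta$ nor $W=(x_t,x)$ depends on $s_j$; only $y$ does. Given all the polynomials except $p_j$, the variable $y$ equals a constant minus $\theta_{j,s_j}$ modulo $r$. Its $m$ versions are therefore pairwise independent, uniform and independent of $W$. By Lemma 2, the sum of $J^k_t$ over all $s_j$ is at most 1. For each $k$, then, (iii) holds for at most $16r/\gamma^2$ values and (iv) for at most $m/M$.

The fraction of values of $s_j$ for which $B_j$ holds is consequently at most

$$\frac hm+\frac nM+\frac{16(n-1)r}{\gamma^2m}=\frac1r+\frac{32n}{\gamma^2r}+\frac{16(n-1)}{\gamma^2r^4}\le\frac{34n}{\gamma^2r}.$$

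Writing $\bar P$ for the average over the runs in which all laboratories open, we obtain

$$\bar P(B_j)\le\alpha_j+\frac{34n}{\gamma^2r}.\tag{6}$$

*Step 2: informative contents force these events.* Let $N_k$ be the event that $\kappa_k\ge\gamma$ and $Z_k\le\gamma/4$. I claim that $N_k$ implies either $B_k$, or $B_j$ for every $j\ne k$.

Suppose that $N_k$ holds and that $B_j$ fails for some $j\ne k$. Then, from the viewpoint of $k$, we have $J_\tau<\gamma^2/(16r)$ and $\sum_{t<\tau}J_t<M$. By (4), $H_\tau\ge\gamma/2$, so $\tau$ is a hit. If there are fewer than $h$ earlier hits, clause (i) gives $B_k$.

Otherwise, (5) shows that each earlier hit has $I_t+J_t\ge\gamma^2/(16r^3)$. Hence

$$\sum_{t<\tau}(I_t+J_t)\ge\frac{h\gamma^2}{16r^3}=2M .$$

It follows that $\sum_{t<\tau}I_t>M$, and clause (ii) gives $B_k$. This proves the claim.

*Step 3: counting.* In every history,

$$\mathbf 1_{B_i}+\sum_{k\in S}\mathbf 1_{B_k}\ \ge\ \sum_{k\in S}\mathbf 1_{N_k}.$$

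Indeed, if some $k\in S$ satisfies $N_k$ but not $B_k$, Step 2 makes the left side equal to $|S|$. If there is no such $k$, the inequality holds term by term.

Take the expectation under $\bar P$, using (6) on the left and (3) on the right. The error is at most

$$\frac{34n^2}{\gamma^2r}+\frac{10n}{\gamma r}+\frac{8nr\eta}{\gamma}\le\varepsilon,$$

which proves (2). ∎

### Proof of Theorem 1

*(a) implies (b).* Since $\kappa_k\le\gamma+\mathbf 1_{\kappa_k\ge\gamma}$, we have $\rho_k(\gamma)\ge1-D_k-\gamma$. Apply (2) with $\eta=0$ to the set $S$ of those $k\ne i$ for which $A_k+D_k<1$. Letting first $r\to\infty$ and then $\gamma\to0$ gives (1).

*(b) implies (a).* Take any box experiment. For each ordered set $K$ of laboratories, define a model as follows.

Start with the state $\varphi=\psi$ and treat the laboratories of $K$ in their order. At each stage $t$ that laboratory $j$ reaches, draw afresh one box for each of its particles, with the joint Born probabilities of $V_{j,t}\varphi$. Put all the matter in these boxes. If $s_j=t$, let them be the outcomes, and replace $\varphi$ by the corresponding normalized projection of $V_{j,t}\varphi$.

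In each laboratory $j\notin K$, divide the matter of each particle between its boxes in proportion to the Born weights of $V_{j,t}\psi$. Finally, draw the outcomes of those laboratories outside $K$ that open, jointly and by Born's rule, from the final $\varphi$ after applying their unitaries.

Operations in different laboratories commute, so the model is adequate. It has three further properties.

- If $j\in K$, then $\delta_j=0$.
- If $j\notin K$, then $\delta_j\le1$ and $\alpha_j=0$. Its contents are not random and equal the expected outcomes, so $\mathrm E_s[c\,o]=c^2\ge0$. Its choice $s_j$ affects only the last draw, and it drops out on summing over $o_j$.
- If $K$ contains all laboratories and $j$ comes last, then $\alpha_j=0$. The exterior of each of its decisions is drawn before that decision is consulted.

If we mix such models with weights independent of the run, the mixture is adequate. Its $\alpha_j$ and $\delta_j$ are at most the corresponding averages.

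Put $q_k=(1-A_k-D_k)_+$ and $q=\sum_kq_k$. Condition (1) says that $q-q_j\le A_j$ for every $j$. If some $q_j$ is positive, then $q\le q_j+A_j=1-D_j$. Thus $q\le1$ in all cases.

With probability $q_k$, use a model in which $K$ contains all laboratories and $k$ comes last. With the remaining probability $1-q$, if it is positive, form $K$ by omitting each $j$ independently with probability $\min(1,D_j/(1-q))$, and order it arbitrarily. Then $\delta_j\le D_j$, and

$$\alpha_j\le q-q_j+(1-q-D_j)_+=\max(q-q_j,\ 1-q_j-D_j)\le A_j .\qquad∎$$

In sum, the inequalities (1) are all the constraints that the quantum predictions for box experiments place on the two costs.

## 5. Criterion IV: Explanatory value

The theorems have four consequences for what a primitive ontology can be expected to explain.

*The rate of exchange.* With common ceilings $A$ and $D$, condition (1) becomes

$$A\ge\Big(1-\frac1n\Big)(1-D).$$

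Ceilings that are to hold for every $n$ are therefore feasible exactly when $A+D\ge1$.

*No delocation.* With all $D_j=0$, condition (1) becomes $\sum_j(1-A_j)\le1$. At most one laboratory can be free of action at a distance, and if one is, all the others must admit the maximal amount. In the models above, the exempt laboratory is the last in a preferred order. The theorem shows that no other mechanism does better than choosing that order at random.

*No action at a distance.* If $A_i=0$ for a single laboratory, then $A_k+D_k\ge1$ for all the others. If all $A_j=0$, then all $D_j=1$. This last case recovers the conclusion of the second group of results in section 1.

*No gain from partial delocation.* Suppose that an adequate theory always delocates at most 49 per cent of the matter in each laboratory, instead of 50 per cent. Then $\kappa_k\ge0.02$ in every history, so $\rho_k(0.02)=1$. By (2), $\sum_j(1-\alpha_j)\le1+\varepsilon$ in $G(n,r)$, with $\varepsilon\to0$ as $r$ grows. This is the same bound as for a theory that delocates nothing. In these experiments, action at a distance can be reduced below that bound only through histories in which the location of matter does essentially no better than a coin toss.

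We can now place the known theories. I treat the opening of boxes as an ideal measurement and neglect spontaneous collapses of the unobserved particles.

*BM* has $\delta_j=0$. Let the laboratories act one after another in its preferred time. The last then has $\alpha_j=0$, and (2) gives every other laboratory $\alpha_j\ge1-\varepsilon$ in $G(n,r)$. BM lies on the boundary. The same lower bounds apply to collapse theories with continuous trajectories (Bedingham 2011, Tumulka 2011), so far as they are $\eta$-adequate.

*GRWf* has empty boxes, so $\delta_j=1$. Its outcomes obey the no-signalling condition, so $\alpha_j=0$. More generally, the distribution of its flashes does not depend on distant external fields (Tumulka 2006). It lies at the opposite end of the boundary.

*Relativistic GRWm* computes the matter density from the state on the past light-cone (Bedingham et al. 2014). It yields the model of section 4 with $K$ empty, and so lies at the same end as GRWf.

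*The original GRWm* computes the density from the state at a given time. Take two particles in the GHZ state, with no unitaries applied. The laboratory that acts first has $\delta_1=1$. The later content in the other laboratory is $\pm1$ if the first has opened and 0 if it has not, so $\alpha_1=1$ as well. This theory incurs both costs in full where one would suffice.

Esfeld's suggestion that collapse theories cannot escape both defects thus becomes a theorem, but one that holds for every adequate dynamics. Keeping the Schrödinger equation brings no exemption.

Esfeld grants that Bohmian outcomes depend counterfactually on distant settings. He declines to call this action at a distance, because a holistic property of the configuration mediates it. Nothing proved here excludes that explanation. But holism is also available to the GRW theories, as he notes, and his charge against GRWf was that a local operation brings about a distant fact. If bringing about a fact involves making a difference to its probability, that charge applies to BM in the maximal degree and does not apply to GRWf. The Bohmian has a different reply, which the theorems make rigorous: this dependence is required of every theory in which particles are found where their matter was.

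Two limits should be noted. First, the models that attain the boundary specify contents and outcomes only; they are not offered as complete dynamical theories. Second, $G(n,r)$ is a thought experiment with crude constants. With a fixed collapse rate, GRW need not keep $\eta$ small enough when $r$ is very large.

A weaker trade-off, however, already appears in an experiment short enough for GRW collapses to be negligible. It is a relaxed form of the inequalities of Clauser et al. (1969) and Bong et al. (2020). Take one pair of particles and two stages, with phases $0,\pi/2$ in laboratory 1 and $-\pi/4,\pi/4$ in laboratory 2. The four quantum correlations are $1/\sqrt2$, except for $-1/\sqrt2$ in the run $(2,2)$.

Write $c_1,c_2$ for the successive contents in laboratory 1. Replacing $o_1$ by the content just before opening changes each correlation by at most $\delta_1$. Passing from the run $(1,u)$ to $(2,u)$ changes the expectation of $c_1o_2$ by at most $2\alpha_1$. Hence every $\eta$-adequate model satisfies

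$$2\sqrt2-8\eta-4\delta_1-4\alpha_1\le\mathrm E_{(2,1)}|c_1+c_2|+\mathrm E_{(2,2)}|c_1-c_2|\le2+2\alpha_2 .$$

The last step uses $|c_1-c_2|\le2-|c_1+c_2|$ and the fact that $c_1,c_2$ belong to the exterior of $e_{2,1}$. Therefore

$$2\alpha_1+\alpha_2+2\delta_1\ge\sqrt2-1-4\eta .$$

In sum, even the small deviations from quantum mechanics that GRW permits do not open a way to avoid both costs.

## 6. Conclusion

The comparison of three theories by means of Einstein's boxes can be replaced with a classification that covers every primitive ontology with unique outcomes. The quantum predictions allow exactly the combinations of delocation and action at a distance given by (1). Even a slight but reliable connection between where matter is and where particles are found costs as much action at a distance as a perfect one.

Part of Esfeld's ranking is thereby confirmed: the original GRWm incurs a cost that can be avoided. BM, on the other hand, shares the boundary with GRWf and relativistic GRWm. To prefer it on these grounds is to judge that finding matter where it was is worth maximal action at a distance, and no adequate theory can secure the former at a lower cost.
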